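# The formal path integral of an arbitrary regular Lagrangian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johnson-Freyd constructed the Feynman-diagram expansion of the quantum-mechanical path integral for Lagrangians that are quadratic and positive definite in the velocity. We construct it for every Lagrangian with invertible velocity Hessian, on any manifold. With a local measure determined by the Lagrangian, the expansion is finite to all orders, coordinate independent and gauge covariant. It satisfies the composition law and a Schrödinger equation, and it is the coefficientwise limit of time-sliced integrals. We also sum all the divergences produced by an arbitrary local measure, classify the finite covariant measures, and prove that a convex Lagrangian admits a finite velocity-independent measure only if it is quadratic. This answers the three questions left open by Johnson-Freyd.

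## 1. Introduction

### 1.1 Known results

Let $L=\frac12 g_{ij}(q)v^iv^j+\alpha_i(q)v^i-V(q)$ on a Riemannian manifold. The main theorem of Johnson-Freyd [JF] states that the Feynman diagrams around a nonfocal classical path, formed with the Riemannian volume, give a formal series in $\hbar$ that is free of divergences, is independent of coordinates, and satisfies the composition law. The Schrödinger equation is proved in flat space in [JF2]. Three questions are left open in [JF, §1.1]:

1. When there are ultraviolet divergences, what do they measure?
2. If $L$ is not quadratic in the velocity, is there a measure for which they cancel? Must it depend on the velocity?
3. If $L$ is not quadratic, do the diagrams still solve a Schrödinger equation?

The quadratic case has a large physics literature. The measure term $\delta(0)\log\det g$ is due to Lee and Yang [LY], and [HN] treats Lagrangians quadratic in their highest derivatives. Gervais and Jevicki [GJ] found that a finite counterterm of order $\hbar^2$ is also needed. De Boer, Peeters, Skenderis and van Nieuwenhuizen [BPSN] derived from time slicing a rule for the products of distributions in the diagrams. See [KC, BCN] for dimensional regularization and [BOP] for recent computations on Lie groups.

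For higher powers of the velocity, "Matthews's theorem" [BD, GK] identifies Lagrangian and Hamiltonian perturbation theory at a physical level of rigor, with the $\delta(0)$ terms discarded. Phase-space path integrals on $\mathbb R^d$ for general Hamiltonians are studied in [Mi] and, rigorously, in [KF]. I know of no earlier all-orders, coordinate-independent construction of the Lagrangian path integral beyond the quadratic case.

### 1.2 New results

Let $N$ be a $d$-manifold and $\Omega\subset\mathbb R\times TN$ an open set. A smooth function $L:\Omega\to\mathbb R$ is **regular** if $g=L_{vv}$ is everywhere invertible, of any signature. Put $p=L_v$ and $H=p\cdot v-L$. We use both $(t,q,v)$ and $(t,q,p)$ as local coordinates on $\Omega$, so the Legendre map need not be injective.

A classical path $\gamma:[t_0,t_1]\to N$ is **nonfocal** if no nonzero Jacobi field vanishes at both ends. It then varies smoothly with its endpoints and end times, and so does its action $S$.

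A **chart** is a coordinate system $(t,q)$ on an open subset of $\mathbb R\times N$; the coordinates $q$ may depend on time. The graph of any smooth path lies in a single chart, obtained from a frame along the path and the exponential map of an auxiliary metric.

Let $\Lambda$ be a free complex parameter, standing for $\delta(0)$, and put
$$\kappa=-i\hbar\Lambda .$$
A **bare Lagrangian** in a chart is a formal series
$$\mathscr L=\sum_{j,k\ge0}\kappa^j\hbar^kL_{jk}(t,q,v),\qquad L_{00}=L,$$
with smooth complex coefficients. It represents $L$ together with the local measure "$\prod_t e^{(\mathscr L-L)/\kappa}dq(t)$".

Section 2.2 defines the sum of diagrams $Z_\gamma$ and the formal path integral $U_\gamma(q_1,q_0)$ of $\mathscr L$. Products of distributions are always evaluated by the rule of [BPSN]. We call $\mathscr L$ **finite** if every $U_\gamma$ is independent of $\Lambda$. The **composition law** is the identity
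$$U_\gamma(q_1,q_0)=\int^{\rm f}U_{\gamma_n}(q_1,x_{n-1})\cdots U_{\gamma_1}(x_1,q_0)\,dx_1\cdots dx_{n-1}\tag{1}$$
for every subdivision of a nonfocal $\gamma$ into nonfocal pieces $\gamma_j$. Here $\int^{\rm f}$ is the stationary phase expansion at the points of $\gamma$.

**Theorem A (main theorem).** *A regular Lagrangian determines in each chart, with no further data, a bare Lagrangian $\mathscr L^{\rm can}$. Each of its coefficients depends on a finite jet of $L$. For every nonfocal $\gamma$ the following hold.*

1. *$U_\gamma$ is independent of $\Lambda$, to all orders in $\hbar$.*
2. *As a half-density in each endpoint, $U_\gamma$ is independent of the chart. Replacing $L$ by $L-\frac d{dt}F(t,q)$ multiplies it by $e^{-i(F(t_1,q_1)-F(t_0,q_0))/\hbar}$.*
3. *The composition law holds.*
4. *$i\hbar\,\partial_{t_1}U_\gamma=\hat HU_\gamma$. Here $\hat H$ is a formal pseudodifferential operator on half-densities, defined microlocally on all of $\Omega$, with real Weyl symbol $H+O(\hbar^2)$.*

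*Moreover, the systems of bare Lagrangians, one in each chart, that give finite and chart-independent path integrals are in explicit bijection with the series $J\in\hbar C^\infty(\Omega)[[\hbar]]$. The canonical system corresponds to $J=0$.*

The next theorem answers Questions 1 and 3 for an arbitrary measure. Define $\mathcal H=\mathcal F\mathscr L$ by
$$e^{-\mathcal H(t,q,p)/\kappa}=\int^{\kappa}e^{(\mathscr L(t,q,v)-p\cdot v)/\kappa}\,dv,\tag{2}$$
where $\int^\kappa$ is the normalized stationary phase expansion (3) below.

**Theorem B (the divergences).** *For every bare Lagrangian and every $\Lambda$, the series $U_\gamma$ satisfy the composition law and the equation*
$$i\hbar\,\partial_{t_1}U_\gamma=\operatorname{Op}(\mathcal F\mathscr L)\,U_\gamma,$$
*where $\operatorname{Op}$ is Weyl quantization. The bare Lagrangian is finite if and only if $\mathcal F\mathscr L$ is independent of $\kappa$. Every choice of the terms $L_{0k}$, $k\ge1$, extends to exactly one finite bare Lagrangian.*

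Thus the divergences measure the difference between the Fourier transform and the Legendre transform in a single tangent space.

The third theorem completes the answer to Question 2. It also gives the converse of the cancellation theorem of [JF, §5.2].

**Theorem C (rigidity).** *Suppose $g$ is positive definite.*

1. *There is a finite bare Lagrangian with $\mathscr L-L$ independent of $v$ only if $L_{vvv}=0$.*
2. *For $\mathscr L=L$, all the sums $Z_\gamma$ are independent of $\Lambda$ if and only if $L_{vvv}=0$ and $\partial_q\det g=0$.*

Finally, the finite series are limits of expressions containing no distributions. For a partition $P=(t_0=s_0<\dots<s_n=t_1)$, put $\Delta_j=s_j-s_{j-1}$ and
$$K_j(x',x)=\frac{e^{-i\pi\operatorname{sgn}(g)/4}}{(2\pi\hbar\Delta_j)^{d/2}}\exp\left[\frac{i\Delta_j}{\hbar}\,\mathscr L\Big(s_j,\frac{x+x'}2,\frac{x'-x}{\Delta_j}\Big)\Big|_{\Lambda=1/\Delta_j}\right].$$

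**Theorem D (time slicing).** *Let $\mathscr L$ be finite and $\gamma$ nonfocal. For sufficiently fine $P$, the phase of*
$$U_P=\int^{\rm f}K_n(q_1,x_{n-1})\cdots K_1(x_1,q_0)\,dx_1\cdots dx_{n-1}$$
*has a nondegenerate critical point near $\gamma$, with critical value $S_P$. As the mesh tends to zero, $S_P\to S$, and $e^{-iS_P/\hbar}U_P\to e^{-iS/\hbar}U_\gamma$ coefficientwise in $\hbar$.*

All series in $\hbar$ are formal. The paper [JF] does not specify the values of products such as $\delta\cdot\Theta^2$, and its coordinate independence is sensitive to this choice. Section 5.4 gives the precise form of the quadratic case under the rule used here.

**Sources of the method.** Formula (2) is what heuristic integration over momenta predicts. The link between midpoints and Weyl ordering is due to Berezin [Be]. The fluctuation operator of Section 3 comes from coherent-state propagation [CR], and Lemma 3 is a flatness statement in the spirit of Fedosov [Fe]. Section 5 adapts symbols in normal coordinates [Wi] and the Fock–Schwinger gauge, using the Berwald connection of the equations of motion. Connections induced by a Lagrangian were used to construct star products in [AV].

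## 2. Definitions

### 2.1 Stationary phase and Weyl quantization

Let $\varphi$ be a real function on $\mathbb R^n$ with a nondegenerate critical point $c$ and Hessian $B$. Let $\varphi_3$ be $\varphi$ minus its second Taylor polynomial at $c$. Set
$$\int^\kappa e^{\varphi/\kappa}A\,dx=e^{\varphi(c)/\kappa}|\det B|^{-1/2}\Big[e^{-\frac\kappa2B^{-1}(\partial,\partial)}\big(Ae^{\varphi_3/\kappa}\big)\Big](c).\tag{3}$$
The expansion $\int^{\rm f}e^{i\varphi/\hbar}A\,dx$ is $(2\pi\hbar)^{n/2}e^{i\pi\operatorname{sgn}B/4}$ times (3) with $\kappa$ replaced by $-i\hbar$. It is the asymptotic expansion of the actual integral cut off near $c$, uniformly in parameters [H1, §7.7]. Hence formal integrals obey change of variables, Fubini's theorem, differentiation in parameters and Fourier inversion.

Put $\varepsilon=\hbar^{1/2}$. For a **WKB series** $\psi=e^{iS/\hbar}\sum\hbar^kA_k$, the notation $\psi(q+\varepsilon y)$ means its Taylor expansion, arranged as
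$$e^{i(S(q)+\varepsilon\,dS(q)y)/\hbar}\;e^{iS''(q)(y,y)/2}\sum_k\varepsilon^kP_k(y)$$
with polynomials $P_k$. We will use the following rule.

**Scaling rule.** A formal integral can be computed by substituting $x=c+\varepsilon y$, expanding in $\varepsilon$, and doing the Fresnel integrals in $y$. Substituting also $\lambda+\varepsilon y'$ for a parameter $\lambda$ gives the Taylor expansion of the integral in that parameter.

The first sentence restates (3). For the second, remove the common linear phase. Both sides then have coefficients analytic in $y'$, and their derivatives at $y'=0$ agree by differentiation under the integral.

A symbol $a(q,p)$ acts on WKB series by
$$\operatorname{Op}(a)\psi(q)=(2\pi\hbar)^{-d}\int^{\rm f}e^{ip\cdot(q-q')/\hbar}\,a\Big(\frac{q+q'}2,p\Big)\psi(q')\,dq'dp .$$
This uses only the jet of $a$ at $(q,dS(q))$, and its leading amplitude is $a(q,dS)A_0$. For $\psi=U_\gamma$, the jet is taken at the final point of $\gamma$ in $\Omega$.

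For a function $f$ of $\zeta=(y,\eta)$, let $\hat f$ be its Weyl quantization with $\hat\eta=-i\partial_y$. Write $\psi(q+\varepsilon y)=Ek(y)$, with $E=e^{i(S(q)+\varepsilon p\cdot y)/\hbar}$ and $p=dS(q)$. The scaling rule gives
$$(\operatorname{Op}(a)\psi)(q+\varepsilon y)=E\,\hat a_\varepsilon k,\qquad a_\varepsilon(y,\eta)=a(q+\varepsilon y,p+\varepsilon\eta).\tag{4}$$

### 2.2 Feynman rules

Fix a chart and a nonfocal path $\gamma$, with lift $z(t)=(\gamma(t),p(t))$. Along $\gamma$ put $b_{ij}=L_{v^iq^j}$. Let $G(s,t)$ be the Dirichlet Green function of the Jacobi operator
$$\mathcal D\xi=-\tfrac d{dt}(g\dot\xi+b\xi)+b^{\mathsf T}\dot\xi+L_{qq}\xi .$$
The propagator for the position and velocity fluctuations $(\xi,\nu)$ is
$$\begin{pmatrix}G&\partial_tG\\ \partial_sG&\partial_s\partial_tG\end{pmatrix}=P^{\rm reg}(s,t)+\begin{pmatrix}0&0\\0&g^{-1}\end{pmatrix}\delta(s-t).\tag{5}$$
The matrix $P^{\rm reg}$ is smooth up to the diagonal on each side of it.

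Let $\mathcal V_t(\xi,\nu)$ be the Taylor series of $\mathscr L(t,\gamma+\xi,\dot\gamma+\nu)$ minus the second Taylor polynomial of $L$. Define $Z_\gamma$ as the sum over all graphs, with weight $1/|\mathrm{Aut}|$. Each vertex carries the appropriate derivative of $\frac i\hbar\mathcal V_t$ at $0$ and an integral over $t$. Each edge carries $i\hbar$ times (5). The integrals are evaluated as follows.

**Product rule** [BPSN]. Expand each edge into a regular edge and a $\delta$-edge. Call a connected component of the subgraph formed by all vertices and all $\delta$-edges a *cluster*. A cluster with $n$ vertices and $e$ $\delta$-edges gets a single time variable and the factor $\Lambda^{e-n+1}$. A regular edge with both ends in one cluster gets the average of the two one-sided limits of $P^{\rm reg}$.

Isolated vertices sum to the factor $\exp\frac i\hbar\int(\mathscr L-L)\,dt$. If each edge's $\hbar$ is shared between its ends, every other vertex carries at least $\hbar^{1/2}$. So $Z_\gamma$ is a well-defined power series in $\hbar$ with nonzero constant term.

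For the prefactor, put $h^0_t(\zeta)=\frac12H''(t,z(t))(\zeta,\zeta)$, and let $M(t,s)$ solve $i\partial_tM=\hat h^0_tM$ with $M(s,s)=1$. Write $[A](y_1,y_0)$ for the kernel of an operator $A$. We use these standard facts about metaplectic operators [Fo, Ch. 4; CR]. The operator $M(t,s)$ preserves Schwartz space. Conjugation by it composes Weyl symbols with the linearized Hamiltonian flow. For nonfocal $\gamma$,
$$[M(t_1,t_0)](y_1,y_0)=(2\pi)^{-d/2}e^{-i\pi\mu/4}\,|\det\partial_{q_0}\partial_{q_1}S|^{1/2}\,e^{iS''(y,y)/2},$$
where $y=(y_1,y_0)$ and $e^{-i\pi\mu/4}$ is the Maslov phase. If $g>0$, then $\mu$ is $d$ plus twice the Morse index. Define
$$U_\gamma=\hbar^{-d/2}e^{iS/\hbar}\,[M(t_1,t_0)](0,0)\;\exp\Big(-\frac\Lambda2\int_{t_0}^{t_1}\log|\det g|\,dt\Big)\,Z_\gamma.\tag{6}$$

For $\mathscr L=L$ and $g>0$, this is the definition in [JF] multiplied by the displayed $\Lambda$-dependent exponential. That factor equals $1$ in the setting of the main theorem of [JF]. In general it supplies the modified determinant anticipated in [JF, §2.5].

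### 2.3 The transform $\mathcal F$

Here $\kappa$ and $\hbar$ are independent formal variables. No information is lost on setting $\kappa=-i\hbar\Lambda$, since $\Lambda$ is free. In (2) the phase is $L-p\cdot v$, and the amplitude $e^{(\mathscr L-L)/\kappa}$ lies in $C^\infty((\kappa))[[\hbar]]$.

**Lemma 1.** *The map $\mathcal F$ is a bijection from bare Lagrangians to series $\mathcal H\in C^\infty[[\kappa,\hbar]]$ with constant term $H$. It induces a bijection on the reductions modulo $\kappa$. Its inverse is given by*
$$e^{\mathscr L/\kappa}=\int^\kappa e^{(p\cdot v-\mathcal H)/\kappa}\,dp.\tag{7}$$

*Proof.* Taking the logarithm of (3) writes $\mathcal H$ as $H+\frac\kappa2\log|\det g|$ minus a sum over connected graphs. The vertices are $v$-derivatives of $\mathscr L-L$, or $v$-derivatives of $L$ of order at least three. A graph with $n$ vertices and $e$ edges carries the nonnegative power $\kappa^{e-n+1}$. So finitely many graphs contribute in each degree.

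The coefficient of $\kappa^j\hbar^k$, for $j+k>0$, is $-L_{jk}$ plus an expression in coefficients of smaller total degree. For $j=0$ this expression involves only the $L_{0k'}$. Both bijections follow by induction. Formula (7) is Fourier inversion. The Hessians $g$ and $-H_{pp}=-g^{-1}$ have opposite signatures, so the normalizing phases cancel. ∎

Put $C=L_{vvv}$, $(\operatorname{tr}C)_k=g^{ij}C_{ijk}$ and $Q=g^{ij}g^{kl}L_{v^iv^jv^kv^l}$, and form squared norms with $g$. The three two-loop graphs give
$$\mathcal FL=H+\frac\kappa2\log|\det g|-\kappa^2\Big(\frac Q8-\frac{|\operatorname{tr}C|^2}8-\frac{|C|^2}{12}\Big)+O(\kappa^3).\tag{8}$$
For (7), note that $H_{ppp}$ is $-C$ with indices raised, and that the double trace of $H_{pppp}$ is $-Q+|\operatorname{tr}C|^2+2|C|^2$. The same graphs then give
$$\mathcal F^{-1}H=L+\frac\kappa2\log|\det g|+\kappa^2\Big(\frac Q8-\frac{|C|^2}6\Big)+O(\kappa^3).\tag{9}$$
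For the relativistic particle $L=-m\sqrt{1-|v|^2}$, the coefficient of $\kappa^2$ in (9) is $d(d+2)/(8m)$ at $v=0$. By Theorem B, the Lee–Yang term alone does not make this theory finite.

## 3. Summing the diagrams

Let $\mathcal H=\mathcal F\mathscr L$, with $\kappa=-i\varepsilon^2\Lambda$. Define by Taylor expansion
$$h_t(\zeta)=\varepsilon^{-2}\big(\mathcal H(t,z(t)+\varepsilon\zeta)-H(t,z(t))-\varepsilon H'(t,z(t))\zeta\big).\tag{10}$$
Then $h_t=h^0_t+c_t+\sum_{k\ge1}\varepsilon^kh^k_t$, where $c_t$ is a scalar and $h_t^k$ is a polynomial of degree at most $k+2$. Let $W(t,s)$ solve
$$i\partial_tW=\hat h_tW,\qquad W(s,s)=1.$$
It exists and is unique as a power series in $\varepsilon$. With $M_t=M(t,t_0)$, it is given by Dyson's series
$$W(t_1,t_0)=M_{t_1}\,\mathrm T\exp\Big(-i\int_{t_0}^{t_1}M_t^{-1}(\hat h_t-\hat h^0_t)M_t\,dt\Big).\tag{11}$$
Each coefficient is $M_{t_1}$ times a differential operator with polynomial coefficients.

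**Proposition 2.** *For nonfocal $\gamma$,*
$$U_\gamma=\hbar^{-d/2}e^{iS/\hbar}\,[W(t_1,t_0)](0,0).$$

*Proof.* **Step 1: summing the clusters.** A cluster with $n$ vertices and $e$ $\delta$-edges carries the factor
$$(i/\hbar)^n(i\hbar)^e\Lambda^{e-n+1}=\frac i\hbar\,\kappa\cdot\kappa^{-n}(-\kappa)^e.$$
All regular half-edges attached to a cluster are evaluated at the same time. By the Leibniz rule, summing over their points of attachment amounts to differentiating the cluster as a function of one common argument $(\xi,u)$. The exponential formula for connected graphs therefore shows that $Z_\gamma$ is the sum over graphs with edges $i\hbar P^{\rm reg}$ and vertex function $\frac i\hbar\mathcal V^{\rm eff}_t$, where
$$e^{\mathcal V^{\rm eff}_t(\xi,u)/\kappa}=\Big[e^{-\frac\kappa2g^{-1}(\partial_\nu,\partial_\nu)}e^{\mathcal V_t/\kappa}\Big](\xi,u)=|\det g|^{1/2}\int^\kappa e^{(\frac12g(\nu-u,\nu-u)+\mathcal V_t(\xi,\nu))/\kappa}\,d\nu .$$
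Here $\xi$ and $u$ are formal parameters, and $g$ is evaluated on $\gamma$.

Put $\varpi=gu+b\xi$. The second Taylor polynomial of $H(t,\gamma+\xi,p+\varpi)$ is
$$H_{\le2}=p\cdot\dot\gamma-L+\varpi\cdot\dot\gamma-L_q\cdot\xi+\tfrac12g(u,u)-\tfrac12L_{qq}(\xi,\xi).$$
Expanding the definition of $\mathcal V_t$ gives
$$\tfrac12g(\nu-u,\nu-u)+\mathcal V_t(\xi,\nu)=\mathscr L(t,\gamma+\xi,\dot\gamma+\nu)-(p+\varpi)\cdot(\dot\gamma+\nu)+H_{\le2}.$$
Formal integration commutes with Taylor expansion in parameters. So (2) yields
$$\mathcal V^{\rm eff}_t=\frac\kappa2\log|\det g|-\mathcal H(t,\gamma+\xi,p+\varpi)+H_{\le2}.$$
The first term cancels the $\Lambda$-dependent exponential in (6). Now rescale $(\xi,\varpi)=\varepsilon(y,\eta)$. What remains of $Z_\gamma$ is the graph sum with vertex function $-i(h_t-h_t^0)$ and with propagator $iP^{\rm reg}$ for the variables $\big(y,\,g^{-1}(\eta-by)\big)$.

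**Step 2: Wick's theorem.** Put $\hat\zeta(t)=M_t^{-1}\hat\zeta M_t$. On differential operators with polynomial coefficients, define
$$\omega(A)=[M_{t_1}A](0,0)\big/[M_{t_1}](0,0).$$
Then $\omega(A\,\hat y(t_0))=0$ and $\omega(\hat y(t_1)A)=0$. Since $\gamma$ is nonfocal, the components of $\hat y(t_0)$ and $\hat y(t_1)$ are a basis of the linear forms in $\hat\zeta$.

Given linear forms $\ell_1,\dots,\ell_n$, expand $\ell_1$ in this basis and commute its $\hat y(t_0)$ part to the right. The commutators are scalars, so
$$\omega(\ell_1\cdots\ell_n)=\sum_{j\ge2}\omega(\ell_1\ell_j)\,\omega(\ell_2\cdots\ell_{j-1}\ell_{j+1}\cdots\ell_n).$$
Thus $\omega$ of the time-ordered exponential in (11) is a graph sum with vertex function $-i(h_t-h^0_t)$. An edge between distinct vertices carries $\omega(\mathrm T\hat\zeta(s)\hat\zeta(t))$. Weyl ordering is complete symmetrization, so an edge from a vertex to itself carries the average of the two one-sided limits of this function.

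It remains to identify the propagator. The function $\omega(\mathrm T\hat y(s)\hat y(t))$ is continuous, vanishes at $s=t_0$ and $s=t_1$, and solves the Jacobi equation for $s\ne t$. Applying $g\partial_s+b$ to it gives $\omega(\mathrm T\hat\eta(s)\hat y(t))$, which jumps by $[\hat\eta,\hat y]=-i$ at $s=t$. Hence the function equals $iG(s,t)$. Finally, $\frac d{dt}\hat y=g^{-1}(\hat\eta-b\hat y)$. Differentiating off the diagonal therefore gives exactly the propagator of Step 1. ∎

In particular, $\hbar^{d/2}U_\gamma$ is a WKB series, smooth in the endpoints and end times, whose leading amplitude vanishes nowhere.

## 4. Proof of Theorem B

The value of $[W]$ at the origin determines the whole kernel.

**Lemma 3.** *Let $p_0,p_1$ be the end momenta of $\gamma$, and put $E=\hbar^{-d/2}e^{i(S+\varepsilon p_1\cdot y_1-\varepsilon p_0\cdot y_0)/\hbar}$. Then*
$$U_\gamma(q_1+\varepsilon y_1,\,q_0+\varepsilon y_0)=E\cdot[W(t_1,t_0)](y_1,y_0).\tag{12}$$

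*Proof.* Let $\delta$ denote the derivative under a variation of the endpoints. Then $\delta z(t)$ solves the linearized Hamilton equations. Put $\ell_t=\delta q(t)\cdot\eta-\delta p(t)\cdot y$. For a polynomial $f$, the Weyl symbol of $i[\hat\ell_t,\hat f]$ is $\delta z\cdot\partial_\zeta f$. Also $\partial_t\ell_t=H''(\delta z,\zeta)$. Differentiating (10) therefore gives
$$\varepsilon\,\delta\hat h_t=i[\hat\ell_t,\hat h_t]-\partial_t\hat\ell_t .$$
It follows that
$$\varepsilon\,\delta W(t,t_0)=i\big(\hat\ell_tW-W\hat\ell_{t_0}\big),$$
because both sides vanish at $t=t_0$ and solve $i\partial_tX=\hat h_tX+\varepsilon(\delta\hat h_t)W$.

Put $D=\delta q_1\cdot\partial_{y_1}+\delta q_0\cdot\partial_{y_0}$ and $m=\delta p_1\cdot y_1-\delta p_0\cdot y_0$. For kernels, the last identity reads $\varepsilon\,\delta[W]=(D-im)[W]$. Since $\delta S=p_1\cdot\delta q_1-p_0\cdot\delta q_0$, we also have $\varepsilon\,\delta E=(D+im)E$.

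So $\Psi=E[W]$ satisfies $\partial_{y_a}\Psi=\varepsilon\,\partial_{q_a}\Psi$ for $a=0,1$. By Proposition 2, $\Psi|_{y=0}=U_\gamma$. Hence both sides of (12) have the same $y$-derivatives at $0$. After division by $E$, their coefficients are analytic in $y$, so they are equal. ∎

**The Schrödinger equation.** Fix $(t_0,q_0)$, and let $\psi(t,q)$ be $U_\gamma$ as a function of the final time and point. Lemma 3 gives
$$\psi(t,\gamma(t)+\varepsilon y)=E\,k(t,y),\qquad k=[W(t,t_0)](y,0),$$
and $i\partial_tk=\hat h_tk$. Differentiate in $t$ at fixed $y$. Using $dS/dt=L$ along $\gamma$ and $-i\hbar\partial_q\psi=E(p+\varepsilon\hat\eta)k$, we get
$$(i\hbar\partial_t\psi)(t,\gamma(t)+\varepsilon y)=E\,\big(p\cdot\dot\gamma-L+\varepsilon\dot\gamma\cdot\hat\eta-\varepsilon\dot p\cdot y+\varepsilon^2\hat h_t\big)k .$$
By Hamilton's equations and (10), the operator in parentheses is the Weyl quantization of $\mathcal H(t,z+\varepsilon\zeta)$. By (4), $i\hbar\partial_t\psi=\operatorname{Op}(\mathcal H)\psi$.

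**The composition law.** The phase in (1) is the sum of the actions of the pieces. It is critical on $\gamma$ because the momenta match. A null vector of its Hessian gives a broken Jacobi field with continuous linearized momentum that vanishes at both ends. This is a Jacobi field, hence zero. So the critical point is nondegenerate.

Let $s_j$ be the subdivision times. Apply the scaling rule and Lemma 3 to (1). The linear phases cancel, and the right side becomes
$$\hbar^{-d/2}e^{iS/\hbar}\int[W(t_1,s_{n-1})](0,y_{n-1})\cdots[W(s_1,t_0)](y_1,0)\,dy .$$
Each coefficient is a nondegenerate Fresnel integral, and it computes the kernel of the product of the operators. To see this, insert factors $e^{-\theta|y_j|^2}$, which tend to the identity on Schwartz space as $\theta\downarrow0$. The product of the operators is $W(t_1,t_0)$, so (1) follows from Proposition 2.

**Finiteness.** Call a classical path *short* if it extends to a slightly larger interval on which all subpaths are nonfocal. We have
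$$\partial q(t)/\partial p(s)=(t-s)g^{-1}+O((t-s)^2).$$
So every classical path can be cut into short ones, and every point of $\Omega$ is the final point of a short path. Looking at the first nonzero coefficient of a symbol $a$, we conclude that
$$\operatorname{Op}(a)U_\gamma=0\text{ for all short }\gamma\quad\Longrightarrow\quad a=0.\tag{13}$$

If $\mathcal H$ is independent of $\Lambda$, then so is $U_\gamma$, by Proposition 2. Conversely, suppose every $U_\gamma$ is independent of $\Lambda$. Subtracting the Schrödinger equations for two values of $\Lambda$ and using (13) shows that $\mathcal H$ is independent of $\Lambda$, hence of $\kappa$.

By Lemma 1, prescribing the $L_{0k}$ is equivalent to prescribing $\mathcal H$ modulo $\kappa$. There is exactly one $\kappa$-independent series with a given reduction. This proves Theorem B. ∎

We also need the following uniqueness statement.

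**Lemma 4.** *Suppose $U'_\gamma=\hbar^{-d/2}e^{iS/\hbar}\sum\hbar^kA'_k$ is given for all nonfocal paths in a chart, smoothly in the endpoints and end times, with $A_0'$ nowhere zero. If $U'$ satisfies the composition law and the Schrödinger equation for $\mathcal H$, then $U'=U$.*

*Proof.* Let $A_k$ be the amplitudes of $U$. Both $A_0$ and $A'_0$ solve the same transport equation $(\partial_t+H_p\cdot\partial_q+\beta)A=0$, where $\beta$ depends only on $S$ and $\mathcal H$. So $\rho=A_0'/A_0$ is constant as the final time moves along a trajectory through nonfocal paths. By the composition law, $\rho$ is multiplicative under concatenation.

For a short path on $[s,t]$, choose $r$ slightly smaller than $s$. Then
$$\rho(r,s)=\rho(r,t)=\rho(r,s)\rho(s,t),$$
so $\rho(s,t)=1$. By subdivision, $\rho=1$ on all nonfocal paths.

Now suppose $A'_j=A_j$ for $j<k$. Then $A'_k-A_k$ solves the same transport equation, and $(A'_k-A_k)/A_0$ is additive under concatenation. The same argument shows that it vanishes. ∎

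## 5. Proof of Theorem A

Weyl quantization depends on the coordinates and on the gauge. We remove this dependence by attaching coordinates and a gauge to each point of phase space.

### 5.1 Changing the chart and the gauge

Let $q=f(t,x)$ be a change of chart, and put
$$\tilde L(t,x,\dot x)=L(t,f,f_t+f_x\dot x)-F_t-F_x\cdot\dot x$$
for a real function $F(t,x)$. We regard all symbols as functions on $\Omega$. Then
$$\tilde p=f_x^{\mathsf T}p-F_x,\qquad \tilde H=H+r,\qquad r=F_t-p\cdot f_t .$$
At each time define
$$\mathcal T\psi=e^{-iF/\hbar}\,|\det f_x|^{1/2}\,\psi\circ f.\tag{14}$$

The following form of the change-of-variables theorem for symbols is standard; compare [Zw, Ch. 9].

**Lemma 5.** *We have $\mathcal T\operatorname{Op}(a)\mathcal T^{-1}=\operatorname{Op}(\mathcal T_\#a)$, where*
$$\mathcal T_\#=1+\hbar^2D_1+\hbar^4D_2+\cdots .$$
*The $D_k$ are real differential operators whose coefficients depend smoothly on $p$ and on finite jets of $f$ and $F$. Moreover $(\mathcal T'\mathcal T)_\#=\mathcal T'_\#\mathcal T_\#$. If $a$ is affine in $p$, or if $f$ and $F$ are affine in $x$, then $\mathcal T_\#a=a$.*

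*Proof.* Write $f_\pm=f(x\pm u/2)$, and similarly $F_\pm$ and $f'_\pm$. Taking the Weyl symbol of the transformed kernel gives
$$\mathcal T_\#a(x,\tilde p)=(2\pi\hbar)^{-d}\int^{\rm f}e^{\frac i\hbar(p\cdot(f_+-f_-)-F_++F_--\tilde p\cdot u)}\,a\Big(\frac{f_++f_-}2,p\Big)\,|\det f'_+\det f'_-|^{1/2}\,du\,dp .$$
The critical point is $u=0$, $f_x^{\mathsf T}p=\tilde p+F_x$. The Hessian has signature zero and determinant $\pm(\det f_x)^2$, so the leading term is $a$. The phase is odd in $u$ and the amplitude is even, so only even powers of $i\hbar$ occur.

A symbol is determined by its operator, which gives the composition rule. If $f$ and $F$ are affine, the formula is Fourier inversion. If $a=X(q)\cdot p+c(q)$, then $\operatorname{Op}(a)$ is $c$ plus $-i\hbar$ times the Lie derivative along $X$ on half-densities, and the claim is immediate. ∎

Differentiating (14) in $t$ gives $i\hbar\,\dot{\mathcal T}\mathcal T^{-1}=\operatorname{Op}(r)$. Hence
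$$\mathcal T\big(i\hbar\partial_t-\operatorname{Op}(\mathcal H)\big)\mathcal T^{-1}=i\hbar\partial_t-\operatorname{Op}(\mathcal T_\#\mathcal H+r).\tag{15}$$

**Lemma 6.** *Let $\mathscr L,\tilde{\mathscr L}$ be bare Lagrangians for $L,\tilde L$, with transforms $\mathcal H,\tilde{\mathcal H}$. The identity*
$$\tilde U_\gamma=e^{-i(F(t_1,x_1)-F(t_0,x_0))/\hbar}\,|\det f_x(t_1,x_1)\det f_x(t_0,x_0)|^{1/2}\,U_\gamma\tag{16}$$
*holds for all nonfocal paths in the overlap of the charts if and only if $\tilde{\mathcal H}=\mathcal T_\#\mathcal H+r$ there.*

*Proof.* The phase of the right side of (16) is the action of $\tilde L$. The right side satisfies the composition law, because the intermediate gauge factors cancel and the half-Jacobians combine. By (15), it satisfies the Schrödinger equation for $\mathcal T_\#\mathcal H+r$. Lemma 4 gives one implication and (13) gives the other. ∎

### 5.2 An invariant symbol

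Write the Euler–Lagrange equations as $\ddot q=\Phi(t,q,\dot q)$. Fix $z=(t,q,v)\in\Omega$. Keeping $t$ fixed, solve the following system in an auxiliary parameter:
$$c''=\tfrac12\Phi_{vv}(t,c,w)(c',c'),\qquad w'=\tfrac12\Phi_v(t,c,w)\,c',\qquad \phi'=L_v(t,c,w)\cdot c',\tag{17}$$
$$c(0)=q,\qquad c'(0)=u,\qquad w(0)=v,\qquad\phi(0)=0.$$
For small $u$, set $e_z(u)=c(1)$ and $\phi_z(u)=\phi(1)$. Rescaling $u$ rescales the parameter, so $de_z(0)=1$ and $d\phi_z(0)=p$.

Let $\mathcal T^z$ be the operator (14) with $f=e_z$ and $F=\phi_z$. In the new position and momentum variables, $z$ is the point $(0,0)$. Define
$$(\sigma a)(z)=(\mathcal T^z_\#a)(0,0).$$
By Lemma 5, $\sigma=1+\hbar^2\sigma_1+\hbar^4\sigma_2+\cdots$, where the $\sigma_k$ are real differential operators. By (17), their coefficients depend on finite jets of $L$. In particular, $\sigma$ is invertible. It fixes every symbol that is affine in $p$.

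**Lemma 7.** *If $\tilde\sigma$ is constructed from $\tilde L$, then $\tilde\sigma\,\mathcal T_\#=\sigma$.*

*Proof.* The two equations of motion are related by
$$\Phi(t,f,f_t+f_x\dot x)=f_{tt}+2f_{tx}\dot x+f_{xx}(\dot x,\dot x)+f_x\tilde\Phi(t,x,\dot x).$$
Differentiating once and twice in $\dot x$ gives
$$\tfrac12\Phi_vf_xu=f_{tx}u+f_{xx}(\dot x,u)+\tfrac12f_x\tilde\Phi_{\dot x}u,$$
$$\tfrac12\Phi_{vv}(f_xu,f_xu)=f_{xx}(u,u)+\tfrac12f_x\tilde\Phi_{\dot x\dot x}(u,u).$$
Suppose $(\tilde c,\tilde w,\tilde\phi)$ solves (17) for $\tilde L$, starting at $x$. These identities and $\tilde p=f_x^{\mathsf T}p-F_x$ show that
$$c=f(t,\tilde c),\qquad w=f_t(t,\tilde c)+f_x(t,\tilde c)\tilde w,\qquad \phi=\tilde\phi+F(t,\tilde c)-F(t,x)$$
solves (17) for $L$. With $B=f_x(t,x)$, this means
$$f(t,\tilde e_z(u))=e_z(Bu),\qquad \tilde\phi_z(u)+F(t,\tilde e_z(u))=\phi_z(Bu)+F(t,x).$$
Thus $\tilde{\mathcal T}^z\mathcal T=\mathcal R\,\mathcal T^z$, where $\mathcal R$ is the operator (14) for the linear map $B$ and the constant $F(t,x)$. By Lemma 5, $\mathcal R_\#$ preserves the value of a symbol at $(0,0)$. Apply both sides to $a$ and evaluate there. ∎

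### 5.3 Conclusion of the proof

The function $r$ is affine in the momentum, so $\tilde\sigma r=r=\tilde H-H$. By Lemma 7, the condition in Lemma 6 is therefore equivalent to
$$\tilde\sigma\tilde{\mathcal H}-\tilde H=\sigma\mathcal H-H.\tag{18}$$
Combine this with Theorem B. A system of bare Lagrangians is finite and chart independent exactly when the series $\sigma\mathcal H-H$ patch to a single $J\in\hbar C^\infty(\Omega)[[\hbar]]$. Equivalently,
$$\mathscr L=\mathcal F^{-1}\sigma^{-1}(H+J)$$
in every chart. This is the asserted classification.

Define
$$\mathscr L^{\rm can}=\mathcal F^{-1}\sigma^{-1}H.$$
Its coefficients depend on finite jets of $L$. Up to total degree two, it is (9) plus $\hbar^2\sigma_1H$.

Every path lies in a chart, so parts 1 and 3 follow from Theorem B. Both sides of (18) vanish for every change of chart and gauge, which proves part 2. For time-independent changes of chart we have $r=0$, so the operators $\operatorname{Op}(\sigma^{-1}H)$ patch to an operator $\hat H$ on half-densities. Its Weyl symbol is real and equals $H+O(\hbar^2)$. Theorem B gives the Schrödinger equation in a chart containing $\gamma$, and (15) transfers it to a time-independent chart near the endpoint. This proves part 4. ∎

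### 5.4 The quadratic case

Let $L=\frac12g(v,v)+\alpha\cdot v-V$. Then $e_z$ is the Riemannian exponential map. Let $\Delta_\alpha$ be the magnetic Laplacian on half-densities. The operator $-\frac{\hbar^2}2\Delta_\alpha+V$ has Weyl symbol
$$H+\frac{\hbar^2}8\big(g^{ij}\Gamma^k_{il}\Gamma^l_{jk}-R\big).$$
This is [BPSN, (6)], written with scalar curvature $R$ positive on spheres; the terms of order at most one add no correction. Evaluating in normal coordinates shows that $\sigma$ maps this symbol to $H-\hbar^2R/8$. Since $\sigma R=R$, we obtain
$$\mathscr L^{\rm can}=L+\frac\kappa2\log|\det g|-\frac{\hbar^2}8g^{ij}\Gamma^k_{il}\Gamma^l_{jk},\qquad \hat H=-\frac{\hbar^2}2\Delta_\alpha+V+\frac{\hbar^2}8R .$$
So the general construction recovers the Riemannian measure of [JF] and the finite term of [GJ]. The choice $J=-\hbar^2R/8$ removes the curvature term from $\hat H$.

Under our product rule the finite term cannot be dropped, even in volume-preserving coordinates. On the Euclidean $(X,Y)$-plane, put $x=e^X$ and $y=Ye^{-X}$. Then
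$$g^{xx}=x^2,\qquad g^{xy}=-xy,\qquad g^{yy}=y^2+x^{-2},\qquad\det g=1,$$
and
$$\operatorname{Op}(H)=-\frac{\hbar^2}2\Big(\partial_ig^{ij}\partial_j+\frac14(\partial_i\partial_jg^{ij})\Big)=-\frac{\hbar^2}2\Delta-\frac{\hbar^2}4 .$$
By Theorem B and Lemma 4, the choice $\mathscr L=L$ in these coordinates gives the free propagator multiplied by $e^{i\hbar(t_1-t_0)/4}$.

## 6. Proof of Theorem C

**Part 1.** If $\mathscr L-L$ is independent of $v$, then $\mathcal F\mathscr L=\mathcal FL-(\mathscr L-L)$. By Theorem B, finiteness forces the coefficients of $\kappa$ and $\kappa^2$ in (8) to be independent of $v$.

The first condition says that $\operatorname{tr}C=\partial_v\log\det g=0$. Differentiating this in $v$ and taking the trace gives $Q=|C|^2$. The coefficient of $\kappa^2$ is then $-|C|^2/24$. So $|C|^2$ is also independent of $v$.

We now use Calabi's computation [Ca]. Fix $(t,q)$, regard $g=L_{vv}$ as a Riemannian metric on velocity space, and put $A=C/2$. The Christoffel symbols of the first kind are $A_{ijk}$. It follows that $\nabla A$ is totally symmetric. Since $A$ is trace-free, in an orthonormal frame we have
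$$R_{ijkl}=A_{ilm}A_{jkm}-A_{ikm}A_{jlm},\qquad \mathrm{Ric}_{jl}=A_{jim}A_{lim}.$$
Commute the derivatives in $\Delta A_{ijk}=\nabla_l\nabla_iA_{ljk}$ and contract with $A_{ijk}$. This gives Calabi's identity
$$\tfrac12\Delta|A|^2=|\nabla A|^2+|\mathrm{Riem}|^2+|\mathrm{Ric}|^2 .$$
The left side vanishes. So $\mathrm{Ric}=0$, and $|A|^2=\operatorname{tr}\mathrm{Ric}=0$. Hence $L_{vvv}=0$.

**Part 2, sufficiency.** Under the stated conditions, $\mathcal FL=H+\frac\kappa2\log\det g$, and the last term is locally a function of $t$ alone. Its only effect on $W$ is the scalar factor $\exp(-\frac\Lambda2\int\log\det g\,dt)$. By Proposition 2 and (6), $Z_\gamma$ is independent of $\Lambda$.

**Part 2, necessity.** Write $Z_\gamma=1+\hbar Z_1+\cdots$. Three graphs contribute to $Z_1$: the figure eight, the theta and the barbell. Fix a point of $\Omega$, and let $\gamma$ be the trajectory of small duration $T$ starting there.

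Rescale time by $t=t_0+T\tau$. The operator $T^2\mathcal D$ is smooth in $T$ and equals $-g\,\partial_\tau^2$ at $T=0$. Hence $G=T\,G_T(\tau,\tau')$, where $G_T$ is smooth on each side of the diagonal, up to $T=0$, and
$$G_0=g^{-1}\big(\min(\tau,\tau')-\tau\tau'\big).$$
In the rescaled integrals, $\Lambda$ is replaced by $n=\Lambda T$. A graph with $k$ vertices, $e$ edges and $m$ velocity half-edges acquires the factor $T^{k+e-m}$. For our three graphs, $e=k+1$ and $m\le2e$. So the exponent is at least $-1$, with equality only when every half-edge is a velocity half-edge.

Therefore $TZ_1$, viewed as a polynomial in $n$, has a limit as $T\to0$. The limit is computed with constant vertices and with edges $g^{-1}(\delta(\tau-\tau')-1)$. The integrals for the three graphs are, respectively,
$$(n-1)^2,\qquad \iint(\delta-1)^3=n^2-3n+2,\qquad (n-1)^2\iint(\delta-1)=0 .$$
Thus
$$iTZ_1\longrightarrow\frac Q8(n-1)^2-\frac{|C|^2}{12}(n-1)(n-2).$$
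If $Z_1$ is independent of $\Lambda$, this polynomial is constant. Evaluating at $n=1,2,3$ gives $Q=|C|^2=0$. So $L_{vvv}=0$ everywhere.

Now each vertex has at most two velocity half-edges. The only contribution to the coefficient of $\Lambda^2$ in $Z_1$ is therefore the barbell whose two loops are $\delta$-edges. With $\lambda=\partial_q\log\det g$, this contribution is
$$\frac i8\iint\lambda_j(s)\,G^{jk}(s,t)\,\lambda_k(t)\,ds\,dt=\frac{iT^3}{96}\,g^{jk}\lambda_j\lambda_k+O(T^4).$$
Hence $\lambda=0$. ∎

Definiteness is needed in Theorem C. For $L=v^1v^2+k(t,q,v^2)$ with $k$ arbitrary, we have $\det g=-1$ and $g^{22}=0$. The vertices in the expansion of (2) have only $v^2$-legs, so every nonempty graph vanishes. Thus $\mathcal FL=H$, and $\mathscr L=L$ is finite.

## 7. Proof of Theorem D

By Theorem B, $\mathcal H=\mathcal F\mathscr L$ is independent of $\kappa$. Setting $\kappa=-i\hbar/\Delta_j$ in (7) gives
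$$K_j(x',x)=(2\pi\hbar)^{-d}\int^{\rm f}\exp\frac i\hbar\Big(p\cdot(x'-x)-\Delta_j\,\mathcal H\big(s_j,\tfrac{x+x'}2,p\big)\Big)\,dp.\tag{19}$$

**The critical point.** Near the graph of $z(t)$ the Legendre map is injective, so $H$ is a single-valued function of $(t,q,p)$ there. Let $X_H=(H_p,-H_q)$, and consider the implicit midpoint scheme
$$z_j-z_{j-1}=\Delta_jX_H(s_j,\bar z_j),\qquad z_j=(x_j,p_j),\qquad \bar z_j=\tfrac12(z_j+z_{j-1}).\tag{20}$$
On a solution, the phase of $K_j(x_j,x_{j-1})$ has derivatives $p_j$ and $-p_{j-1}$ in its two arguments. So a solution with $x_0=q_0$ and $x_n=q_1$ is a critical point of the total phase.

The scheme (20) is a smooth consistent one-step method, and its derivative is the same method applied to the variational equation. As the mesh tends to zero, its flow therefore converges to the Hamiltonian flow, uniformly in time and in $C^1$ with respect to the initial point.

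Since $\gamma$ is nonfocal, $\partial q(t_1)/\partial p(t_0)$ is invertible. For fine $P$, the inverse function theorem gives a solution of (20) with the prescribed endpoints. It converges uniformly to $z(t)$, so $S_P\to S$. A null vector of the Hessian gives a solution of the linearized scheme with $\delta x_0=\delta x_n=0$. This solution vanishes, because $\partial x_n/\partial p_0$ is invertible. So the critical point is nondegenerate.

**Reduction to an operator product.** Let $h_j$ be the series (10) formed at $(s_j,\bar z_j)$, and let $W_j$ be the Weyl quantization of $e^{-i\Delta_jh_j}$. Apply the scaling rule to (19) and use (20). This gives
$$K_j(x_j+\varepsilon y',\,x_{j-1}+\varepsilon y)=\hbar^{-d/2}\,e^{i(S_j+\varepsilon p_j\cdot y'-\varepsilon p_{j-1}\cdot y)/\hbar}\,[W_j](y',y),$$
where $S_j$ is the value of the phase of $K_j$. As in the proof of the composition law,
$$U_P=\hbar^{-d/2}e^{iS_P/\hbar}\,[W_n\cdots W_1](0,0).\tag{21}$$

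**Convergence.** Fix $m$ and work modulo $\varepsilon^{m+1}$. Consider the operators
$$cM\Big(1+\sum_{k=1}^m\varepsilon^k\hat P_k\Big),$$
where $c\in\mathbb C^\times$, $M$ is metaplectic, and $P_k$ is a polynomial of degree at most $3k$. They form a finite-dimensional Lie group $\mathcal G$. Since $k+2\le3k$, its Lie algebra contains $-i\hat h$ for every series $h=h^0+c+h^+$ of the shape (10), where $h^+=\sum_{k\ge1}\varepsilon^kh^k$.

We claim that, for small $\Delta$, the quantization of $e^{-i\Delta h}$ lies in $\mathcal G$, depends smoothly on $(\Delta,h)$, and equals
$$\exp_{\mathcal G}\big(-i\Delta\hat h+O(\Delta^2)\big).\tag{22}$$

Let $X$ be the Hamiltonian matrix of $h^0$. Mehler's formula [H2; CR] states that the quantization of $e^{-i\Delta h^0}$ is $\det(1+\Delta X/2)^{-1/2}M_\Delta$. Here $M_\Delta$ is the metaplectic operator near the identity that lies over $(1+\Delta X/2)(1-\Delta X/2)^{-1}$. The determinant is $1+O(\Delta^2)$, because $\operatorname{tr}X=0$.

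For a polynomial $f$, the Moyal product $e^{-i\Delta h^0}\star f$ is a finite sum. It has the form $e^{-i\Delta h^0}B_\Delta f$, where the linear map $B_\Delta$ does not increase degree and depends smoothly on $(\Delta,h^0)$. Also $B_0=\mathrm{id}$ and $B_\Delta1=1$. Hence
$$e^{-i\Delta h}=e^{-i\Delta c}\,e^{-i\Delta h^0}\star B_\Delta^{-1}\big(e^{-i\Delta h^+}\big),\qquad B_\Delta^{-1}\big(e^{-i\Delta h^+}\big)=1-i\Delta h^++O(\Delta^2).$$
This proves the claim.

The differences $h_j-h_{s_j}$ tend to zero uniformly in $j$. By (22), $W_n\cdots W_1$ is therefore an Euler approximation to the ordinary differential equation $\dot W=-i\hat h_tW$ on $\mathcal G$. It converges in $\mathcal G$ to $W(t_1,t_0)$.

The value of the kernel at $(0,0)$ is continuous on the open subset of $\mathcal G$ where the block $\partial q_1/\partial p_0$ of the symplectic matrix is invertible. This subset contains $W(t_1,t_0)$. Since $m$ was arbitrary, (21) and Proposition 2 prove Theorem D. ∎
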